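# A short proof of the exact bounds on the distribution function of isotropic log-concave distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinelis determined, for every real $b$, the largest and the smallest value of $\mathsf P(X\ge b)$ for a log-concave random variable $X$ with mean $0$ and variance $1$. A short self-contained proof of his theorem is given. Both bounds are derived from one integration by parts in the quantile variable, followed by the Cauchy–Schwarz inequality. Localization, extreme points, and computer algebra are not used. For $b>0$, the maximizing distribution is shown to be unique. The best constant in the corresponding exponential tail bound is recovered as well.

**MSC2020:** 60E15, 26D15, 26A51.

**Contents.** 1. Preliminaries and generalities. 2. Statements of the main results. 3. Proofs of Lemmas 1.1 and 1.2. 4. Proofs of Propositions 2.1 and 2.2 and of Theorem 2.3. 5. Proof of Theorem 2.4. 6. Discussion.

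## 1. Preliminaries and generalities

Let $\mathcal L$ be the class of all random variables (r.v.'s) $X$ that have a log-concave p.d.f. and are *isotropic*, that is, $\mathsf EX=0$ and $\mathsf EX^2=1$. The *standardization* of a r.v. $Y$ is $(Y-\mathsf EY)/\sqrt{\operatorname{Var}Y}$. Integrals written without limits are over $(0,1)$.

A log-concave p.d.f. $f$ is positive and continuous inside its support, which is an interval. So the corresponding quantile function $Q\colon(0,1)\to\mathbb R$ is continuously differentiable, with
$$Q'=1/\varphi,\qquad \varphi:=f\circ Q .$$
Call $\varphi$ the *profile*. It is positive, and it is concave because its right derivative $(\ln f)'_+\circ Q$ is nonincreasing. The profile determines the distribution up to a shift. Multiplying the r.v. by a positive constant divides the profile by that constant.

Call a function on $(0,1)$ *regular* if it is a difference of two nondecreasing, continuously differentiable, square-integrable functions. Quantile functions of log-concave distributions are regular, and so are all functions with a bounded continuous derivative.

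**Lemma 1.1.** *Let $Q$ be the quantile function of a r.v. in $\mathcal L$, and let $p\in(0,1)$ be such that $b:=Q(p)\ge0$. Put*
$$K(t):=1(t>p)-\int_0^t(1+bQ).$$

*(i) For every regular function $R$,*
$$\int KR'=\int R\,(1+bQ)-R(p).\tag{1.1}$$
*In particular, $\int KQ'=0$.*

*(ii) There is $a\in[0,p)$ such that $K\ge0$ on $(0,a)$, $K<0$ on $(a,p)$, and $K>0$ on $(p,1)$.*

Next, we introduce the truncated exponential distributions. For real $r$, let $V_r$ have a p.d.f. proportional to $e^{rv}$ on $(0,1)$, and let $Z_r\in\mathcal L$ be the standardization of $-V_r$. Thus $Z_0$ is uniform on $(-\sqrt3,\sqrt3)$, and $Z_{-r}$ is distributed as $-Z_r$. For $r\ne0$,
$$\mathsf EV_r=\frac{s(r)}{r(e^r-1)},\qquad \operatorname{Var}V_r=\frac{u(r)}{r^2(e^r-1)^2},\tag{1.2}$$
where $s(r):=e^r(r-1)+1$ and $u(r):=(e^r-1)^2-r^2e^r$.

The p.d.f. of $Z_r$ has the form $ce^{hx}$ on a bounded interval $(-A,B)$, with $h=-r/(A+B)$. Its profile $\ell$ is therefore affine with slope $h$, positive on $[0,1]$, and such that $\ell(0)/\ell(1)=e^r$. Hence *every affine function positive on $[0,1]$ is the profile of a positive multiple of some $Z_r$.*

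Let $W$ be a standard exponential r.v., and put $Z_{\pm\infty}:=\pm(W-1)\in\mathcal L$. For $\rho>0$, let $W_\rho$ be distributed as $W$ given $W<\rho$. Then
$$Z_{\pm\rho}\overset{d}{=}\pm\frac{W_\rho-m}{\sigma},\qquad m:=1-\frac{\rho}{e^\rho-1},\qquad \sigma:=\sqrt{1-\frac{\rho^2e^\rho}{(e^\rho-1)^2}}.\tag{1.3}$$
In particular, the distribution of $Z_r$ is weakly continuous in $r\in\overline{\mathbb R}:=[-\infty,\infty]$.

For real $r$, write $\mathbf B(r)$ for the right endpoint $B$, so that $\mathbf B(r)=s(r)/\sqrt{u(r)}$ if $r\neq0$. Write also $\gamma(r):=\mathsf EZ_r^3$; this function will be needed only in Section 5.

**Lemma 1.2.** *The functions $\mathbf B$ and $\gamma$ are continuous and strictly increasing on $\mathbb R$, and $\mathbf B$ maps $\mathbb R$ onto $(1,\infty)$.*

Both lemmas will be proved in Section 3.

## 2. Statements of the main results

The notation in this section follows Pinelis [12]. For $b\ge0$ and $r\in\overline{\mathbb R}$, let
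$$p_{1,b}(r):=\mathsf P(Z_r\ge b).$$
This is a continuous function of $(b,r)$. By (1.2), for real $r\ne0$,
$$p_{1,b}(r)=\mathsf P\big(V_r\le \mathsf EV_r-b\sqrt{\operatorname{Var}V_r}\big)=\frac1{e^r-1}\Big(\exp\frac{\big(s(r)-b\sqrt{u(r)}\big)_+}{e^r-1}-1\Big),$$
where $z_+:=\max(0,z)$. Also,
$$p_{1,b}(-\infty)=1-e^{-(1-b)_+},\qquad p_{1,b}(0)=\frac{(\sqrt3-b)_+}{2\sqrt3},\qquad p_{1,b}(\infty)=e^{-1-b}.$$
Put $r_b:=\mathbf B^{-1}(b)$ if $b>1$, and $r_b:=-\infty$ otherwise. By Lemma 1.2, a real $r$ satisfies $p_{1,b}(r)>0$ if and only if $r>r_b$.

**Proposition 2.1.** *Let $b>0$. The function $p_{1,b}$ has a unique maximizer $r_{\max}=r_{\max}(b)$ on $\overline{\mathbb R}$, and $r_b<r_{\max}<\infty$. For all $X\in\mathcal L$,*
$$\mathsf P(X\ge b)\le p_{1,b}(r_{\max}),$$
*with equality only if $X$ is distributed as $Z_{r_{\max}}$. Moreover, $r_{\max}(1)=0$.*

For $b\in[1/\sqrt2,1)$, let $w:=\sqrt{2b^2-1}$. The ratio of $\frac{1-w}2e^{w-1}$ to $e^{-1-b}$ has logarithmic derivative $1-\frac{2b}{1-w}<0$ in $b$. So it decreases from $e^{1/\sqrt2}/2>1$ to $0$, and it equals $1$ at exactly one point, $b_{**}=0.726749\ldots$. Define
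$$J_2(b):=\begin{cases}e^{-1-b}&\text{if }0\le b\le b_{**},\\[2pt] \frac{1-w}2\,e^{w-1}&\text{if }b_{**}\le b<1,\\[2pt] 0&\text{if }b\ge1.\end{cases}$$

**Proposition 2.2.** *For each $b\ge0$, we have $\min_{X\in\mathcal L}\mathsf P(X\ge b)=J_2(b)$.*

These two propositions lead to the main theorem.

**Theorem 2.3** (Pinelis [12, Theorem 2.5]). *For each real $b$, the extrema*
$$S(b):=\sup_{X\in\mathcal L}\mathsf P(X\ge b),\qquad I(b):=\inf_{X\in\mathcal L}\mathsf P(X\ge b)$$
*are attained, $I(b)=1-S(-b)$, and*
$$S(b)=\begin{cases}\displaystyle\max_{r\in\overline{\mathbb R}}p_{1,b}(r)=\max_{r\ge r_b}p_{1,b}(r)=\max_{r>r_b}p_{1,b}(r)&\text{if }b>0,\\[4pt] 1-1/e&\text{if }b=0,\\[2pt] 1-J_2(-b)&\text{if }b<0.\end{cases}$$
*The value $S(0)$ is attained by the p.d.f. $e^{x-1}1(x<1)$. The value*
$$S(1)=p_{1,1}(0)=\frac12-\frac1{2\sqrt3}$$
*is attained by the uniform distribution on $(-\sqrt3,\sqrt3)$. Finally, $S(b)\sim e^{-1-b}$ as $b\to\infty$.*

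The propositions and Theorem 2.3 will be proved in Section 4. The same method gives the companion result below, which will be proved in Section 5.

**Theorem 2.4** (Pinelis [12, Theorem 2.7]). *The least $C$ such that $S(b)\le Ce^{-b}$ for all $b\ge0$ is*
$$C_{\sup}=0.681100549\ldots.$$
*With this constant, equality holds at exactly one point, $b_{\sup}=0.336266195\ldots$. Both numbers are elementary functions of the unique root of an explicit equation, (5.3) below, and so they are computable to any accuracy.*

## 3. Proofs of Lemmas 1.1 and 1.2

*Proof of Lemma 1.1.* (i) We may assume that $R$ is nondecreasing. Write $R(t)-R(p)=\int_p^tR'$. The function $(R-R(p))(1+bQ)$ is integrable, so Fubini's theorem gives
$$\int\big(R-R(p)\big)(1+bQ)=\int_p^1R'(t)\Big(\int_t^1(1+bQ)\Big)dt-\int_0^pR'(t)\Big(\int_0^t(1+bQ)\Big)dt .$$
This is (1.1), since $\int(1+bQ)=1$. For $R=Q$, the right-hand side of (1.1) is $0+b-b=0$.

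(ii) For $t\in(p,1)$ we have $K(t)=\int_t^1(1+bQ)>0$. Since $\int KQ'=0$, the function $K$ must be negative somewhere in $(0,p)$. On $[0,p]$ it is concave, with $K(0)=0$, and the claim follows. ∎

*Proof of Lemma 1.2.* Both functions are continuous. By (1.3), $\mathbf B(-\rho)=m/\sigma\to1$, $\mathbf B(\rho)=(\rho-m)/\sigma\to\infty$, and $\gamma(\pm\rho)\to\pm2$ as $\rho\to\infty$. So it suffices to prove that they are injective.

Let $d$ be the difference of the p.d.f.'s of $Z_r$ and $Z_{r'}$. It changes sign at most once on the intersection of the two supports, and it has a constant sign on each side of that intersection. Thus $d$ has at most three sign changes.

If $\mathbf B(r)=\mathbf B(r')$, there are at most two, and so $Pd\ge0$ for some nonzero polynomial $P$ of degree at most $2$. By isotropy, $\int_{\mathbb R}Pd=0$. Hence $d=0$ a.e., and $r=r'$. If $\gamma(r)=\gamma(r')$, the same argument works with degree at most $3$. ∎

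## 4. Proofs of Propositions 2.1 and 2.2 and of Theorem 2.3

*Proof of Proposition 2.1.*

**Step 1: every maximizer lies in $(r_b,\infty)$.** The continuous function $p_{1,b}$ attains a positive maximum on $\overline{\mathbb R}$. So we only need to exclude $r=\pm\infty$.

Let $\rho\to\infty$ in (1.3). Then $\delta:=1-\sigma\sim\rho^2e^{-\rho}/2$, whereas $1-m$ and $\mathsf P(W\ge\rho)$ are both $o(\delta)$. Therefore
$$p_{1,b}(\pm\rho)=\mathsf P\big(Z_{\pm\infty}\ge b-b\delta+o(\delta)\big)+o(\delta).$$
If $p_{1,b}(\pm\infty)>0$, the p.d.f. of $Z_{\pm\infty}$ is positive and continuous at $b$, and so $p_{1,b}(\pm\rho)>p_{1,b}(\pm\infty)$ for large $\rho$. Thus neither endpoint is a maximizer.

**Step 2: every maximizer is stationary.** For $r\in(r_b,\infty)$, let $Q$ and $\ell$ be the quantile function and the profile of $Z_r$. Define $p$ by $Q(p)=b$, so that $p_{1,b}(r)=1-p$, and take $K$ and $a$ from Lemma 1.1. Call $r$ *stationary* if
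$$\int K\lambda/\ell^2=0\quad\text{for all affine functions }\lambda.\tag{4.1}$$

Let $r$ be a maximizer and let $\lambda$ be affine. For small $|\varepsilon|$, the affine function $\ell+\varepsilon\lambda$ is positive on $[0,1]$. Hence
$$R_\varepsilon(t):=b+\int_p^t\frac1{\ell+\varepsilon\lambda}$$
is smooth in $(\varepsilon,t)$ up to $t=0$ and $t=1$, and it is the quantile function of a r.v. $Y_\varepsilon$ whose standardization is some $Z_{r'}$. By maximality, $\mathsf P(Z_{r'}\ge b)\le1-p$, so the $p$-quantile of $Z_{r'}$ is at most $b$. Since $R_\varepsilon(p)=b$, this means that
$$\mathsf EY_\varepsilon+b\sqrt{\operatorname{Var}Y_\varepsilon}\ge b .$$
Equality holds at $\varepsilon=0$, where $R_0=Q$. Differentiating there gives $\int\dot R\,(1+bQ)=0$, with $\dot R:=\partial_\varepsilon R_\varepsilon|_{\varepsilon=0}$. As $\dot R(p)=0$ and $\dot R'=-\lambda/\ell^2$, identity (1.1) yields (4.1).

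**Step 3: if $r$ is stationary, then $Z_r$ is optimal in all of $\mathcal L$.** First, $a>0$, since otherwise (4.1) would fail for $\lambda(t)=t-p$. We claim that
$$\int KR'\ge0\quad\text{for every regular $R$ such that $\ell^2R'$ is convex.}\tag{4.2}$$
Indeed, let $\lambda$ be the affine function that agrees with $\ell^2R'$ at $a$ and $p$. Then $\ell^2R'-\lambda$ is $\le0$ on $(a,p)$ and $\ge0$ elsewhere, so $K\cdot(\ell^2R'-\lambda)\ge0$. Divide by $\ell^2$, integrate, and use (4.1).

Now let $X\in\mathcal L$ have quantile function $R$ and profile $\varphi$. Since $\varphi$ is concave, the function
$$\ell^2R'=\ell^2/\varphi=\sup_{y\in\mathbb R}\,(2y\ell-y^2\varphi)$$
is convex. By (4.2), (1.1), and the Cauchy–Schwarz inequality,
$$R(p)\le b\int QR\le b.\tag{4.3}$$
Thus $\mathsf P(X\ge b)\le1-p=p_{1,b}(r)$. Equality requires $R(p)=b$, hence $\int QR=1$, hence $R=Q$. In particular, there is only one stationary $r$, and it is the unique maximizer.

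**Step 4: for $b=1$, the value $r=0$ is stationary.** Here $\ell$ is constant and $Q$ is affine. So $\lambda/\ell^2=R'$ for some $R=c_1(Q-1)+c_2(Q-1)^2$. By (1.1),
$$\int KR'=c_1\mathsf E(Z_0^2-1)+c_2\mathsf E(Z_0-1)(Z_0^2-1)=0.\qquad∎$$

*Proof of Proposition 2.2.* For $b\ge1$, the value $0$ is attained by $Z_{-\infty}$. So let $0\le b<1$.

**Step 1: the asymmetric Laplace distributions.** For $\alpha\ge0$ and $\beta>0$, let $Y:=\beta W-\alpha\widetilde W$, where $\widetilde W$ is an independent copy of $W$. The p.d.f. of $Y$ is $e^{-y/\beta}/(\alpha+\beta)$ for $y>0$ and $e^{y/\alpha}/(\alpha+\beta)$ for $y<0$, the latter read as $0$ if $\alpha=0$. It is log concave, and the quantile function $R$ of $Y$ satisfies
$$R'(t)=\max\Big(\frac\alpha t,\frac\beta{1-t}\Big),\qquad R(t)\ge0\iff\frac\alpha t\le\frac\beta{1-t}.\tag{4.4}$$
Put $y_b:=\mathsf EY+b\sqrt{\operatorname{Var}Y}=\beta-\alpha+b\sqrt{\alpha^2+\beta^2}$. If $y_b\ge0$, then
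$$\mathsf P(Y\ge y_b)=G(\alpha/\beta),\qquad\text{where } G(x):=\frac{\exp\big(x-1-b\sqrt{1+x^2}\big)}{1+x}.\tag{4.5}$$

For $x>0$, the derivative $(\ln G)'(x)=\frac x{1+x}-\frac{bx}{\sqrt{1+x^2}}$ has the sign of
$$\Big(\frac{x-1}{x+1}\Big)^2-(2b^2-1).$$
So $G$ increases if $b\le1/\sqrt2$. Otherwise it increases, decreases, and increases again, with the interior local minimum at $x=\frac{1+w}{1-w}$. The exponent in (4.5) equals $-1-b$ at $x=0$ and $w-1$ at $x=\frac{1+w}{1-w}$. Therefore
$$\min_{x\ge0}G(x)=J_2(b).$$
Both exponents are negative, which means that $y_b>0$ at the minimizer. Hence the value $J_2(b)$ is attained by the standardization of the corresponding $Y$.

**Step 2: the lower bound.** Let $X\in\mathcal L$ have quantile function $Q$ and profile $\varphi$. Suppose first that $\mathsf P(X\ge b)>0$, so that $b=Q(p)$ for some $p\in(0,1)$. Take $K$ and $a$ from Lemma 1.1, and choose in Step 1
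$$\alpha:=aQ'(a)\quad(\alpha:=0\text{ if }a=0),\qquad\beta:=(1-p)Q'(p).$$
Since $\varphi=1/Q'$ is positive and concave, $tQ'(t)$ is nondecreasing and $(1-t)Q'(t)$ is nonincreasing. By (4.4), it follows that $R'\le Q'$ on $(a,p)$, that $R'\ge Q'$ elsewhere, and that $R(p)\ge0$. Thus $\int KR'\ge\int KQ'=0$. By (1.1) and the Cauchy–Schwarz inequality,
$$0\le R(p)\le\mathsf EY+b\int Q\,(R-\mathsf EY)\le y_b .$$
Now (4.5) gives
$$\mathsf P(X\ge b)=1-p=\mathsf P\big(Y\ge R(p)\big)\ge\mathsf P(Y\ge y_b)\ge J_2(b).$$

Finally, the function $b\mapsto\mathsf P(X\ge b)$ is continuous and is positive at $0$. As long as it is positive, it dominates $J_2$, which is continuous and positive on $[0,1)$. So it has no first zero in $[0,1)$, and the supposition $\mathsf P(X\ge b)>0$ always holds. ∎

*Proof of Theorem 2.3.* The class $\mathcal L$ is invariant under $X\mapsto-X$, and its members have no atoms. Hence $I(b)=1-S(-b)$, and one of these extrema is attained exactly when the other is. Proposition 2.1 gives the assertions on $S(b)$ for $b>0$, including the value $S(1)$. Proposition 2.2 gives those for $b\le0$; note that $\mathsf P(Z_{-\infty}\ge0)=1-1/e$.

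Let now $b\to\infty$, and use (1.3) with $\rho=r_{\max}(b)>r_b\to\infty$. Since $b<\mathbf B(\rho)<\rho/\sigma$, we have $b(1-\sigma)=O(\rho^3e^{-\rho})\to0$. Therefore
$$e^{-1-b}\le S(b)=\mathsf P(W_\rho\ge m+b\sigma)\le\frac{e^{-m-b\sigma}}{1-e^{-\rho}}\sim e^{-1-b}.\qquad∎$$

## 5. Proof of Theorem 2.4

By Theorem 2.3, $e^bS(b)\le1-1/e$ if $b=0$ or $b$ is large. On the other hand, the continuous function $e^bp_{1,b}(r)$ equals $e/4>1-1/e$ at $(b,r)=(1-\ln2,-\infty)$. So $C_{\sup}=\sup_{b\ge0}e^bS(b)$ is attained, and only at positive points.

Fix such a point $b$, and let $r:=r_{\max}(b)$ and $\gamma:=\gamma(r)$. Let $g(x)=ce^{hx}$ be the p.d.f. of $Z_r$ on $[-A,B]$, and let $Q,\ell,K$ be as in the proof of Proposition 2.1. Note that $A=\mathbf B(-r)>1$.

**Step 1: an equation for $r$.** Integrate $(\psi g)'=(\psi'+h\psi)g$ over $[-A,B]$, taking for $\psi(x)$ in turn $A+x$, $(A+x)(B-x)$, and $x(A+x)(B-x)$. This gives three identities, valid for every real $r$:
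$$1+hA=(A+B)g(B),\qquad A-B=h(AB-1),\qquad AB-3=h(A-B+\gamma).\tag{5.1}$$

Maximality in $b$ gives $g(b)=\mathsf P(Z_r\ge b)$. If $h=0$, this says that $b=\sqrt3-1$. If $h\ne0$, it says that $g(B)=(1+h)g(b)$. In the latter case, apply (1.1) and (4.1) to $R=1/\ell$, for which $R'=-h/\ell^2$. We obtain $g(b)\int_{-A}^B(1+bx)\,dx=1$, which by the first identity in (5.1) becomes
$$(1+hA)\big(1-b(A-B)/2\big)=1+h.$$
The second identity gives $(1+hA)(A-B)=h(A^2-1)$. So, for $h\neq0$,
$$b=\frac2{A+1}\qquad\text{and}\qquad b=B-\frac{\ln(1+h)}h .\tag{5.2}$$
In either case, $b<1$.

Suppose that $r\ge0$. Then $h\le0$, and $\gamma\ge\gamma(0)=0$ by Lemma 1.2. For $R=-(Q-b)^2$, the function $(\ell^2R')'=-2-2h(Q-b)$ is nondecreasing. Hence (4.2) gives $0\le\int KR'=b^2-1-b\gamma$, contradicting $b<1$.

Thus $r=-\rho<0$. In the notation of (1.3), we have $h=\sigma$, $A=(\rho-m)/\sigma$, and $B=m/\sigma$. From now on, regard these quantities and $\gamma=\gamma(-\rho)$ as functions of $\rho>0$. By (5.2), our $\rho$ solves
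$$N(\rho):=B-\frac{\ln(1+\sigma)}\sigma-\frac2{A+1}=0.\tag{5.3}$$
We show that this equation has no other positive root.

**Step 2: $N$ is strictly increasing on $[5,\infty)$.** Put $\omega:=1/(e^\rho-1)$. For continuous $\psi$, we have $\frac d{d\rho}\mathsf E\psi(W_\rho)=\omega\,\big(\psi(\rho)-\mathsf E\psi(W_\rho)\big)$. Hence $m'=\omega\sigma A$ and $\sigma'=\omega\sigma(A^2-1)/2>0$ for all $\rho>0$, and so
$$A'=\frac1\sigma-\frac{\omega A(A^2+1)}2,\qquad B'=\omega A-\frac{\omega B(A^2-1)}2 .$$
Since $\ln(1+\sigma)/\sigma$ decreases in $\rho$,
$$\frac{(A+1)^2}2N'\ge\frac{(A+1)^2}2B'+A'=\frac1\sigma+\omega A^2-\frac{\omega B}4(A+1)^3(A-1).$$
Here $B<1/\sigma$. For $\rho\ge5$ we also have $\sigma>0.91$, whence $A+1<A+B=\rho/\sigma<1.1\rho$. So it is enough to check that
$$(1.1\rho)^3(1.1\rho-2)<4(e^\rho-1)\quad\text{for }\rho\ge5 .$$
At $\rho=5$ the two sides are $582.3\ldots$ and $589.6\ldots$. For $\rho\ge5$, the logarithmic derivative is less than $1$ on the left and greater than $1$ on the right.

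**Step 3: $N<0$ on $(0,5]$.** Let $y:=(A+1)(B-1)$. Subtracting the second identity in (5.1) from the third gives $y-2=\sigma(\gamma-y)$, that is, $(1+\sigma)(y-2)=\sigma(\gamma-2)$. Therefore
$$\frac{(1+\sigma)(A+1)}\sigma\,N=U-(2-\gamma),$$
where
$$U:=(A+1)(1+\sigma)\frac{\sigma-\ln(1+\sigma)}{\sigma^2}=(A+1)\int_0^1\frac{(1+\sigma)t}{1+\sigma t}\,dt .$$
By Lemma 1.2 and because $\sigma'>0$, both $U$ and $2-\gamma$ increase in $\rho$. Their values, computed from (1.3) and the last identity in (5.1) and rounded to three decimals, are as follows.

| $\rho$ | $0+$ | $2$ | $3.5$ | $4.5$ | $5$ |
|---|---|---|---|---|---|
| $U$ | 1.366 | 1.995 | 2.588 | 3.046 | 3.293 |
| $2-\gamma$ | 2 | 2.680 | 3.138 | 3.394 | 3.503 |

Each value of $U$ is less than the value of $2-\gamma$ in the preceding column. Hence $U<2-\gamma$ on all of $(0,5]$.

So $N$ has exactly one positive root, at which it changes sign. The root can be located by bisection, and it is $\rho=5.6367982\ldots$. At this root,
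$$b_{\sup}=\frac2{A+1}=0.336266195\ldots,\qquad C_{\sup}=\frac{e^{b_{\sup}}g(B)}{1+\sigma}=\frac{\sigma e^{b_{\sup}}}{(1+\sigma)(1-e^{-\rho})}=0.681100549\ldots.\qquad∎$$

## 6. Discussion

### 6.1. Consequences and related bounds

Step 2 of the proof of Proposition 2.1 applies at any local extremum of $p_{1,b}$ in $(r_b,\infty)$, with the inequalities reversed at a local minimum. By Step 3, the only such point is $r_{\max}$. Hence $p_{1,b}$ strictly increases on $[r_b,r_{\max}]$ and strictly decreases on $[r_{\max},\infty]$. This monotonicity pattern was established in [12, Proposition 2.3] with the help of computer algebra.

The proof of Proposition 2.2 uses concavity of the profile only through the monotonicity of $f/F$ and $f/(1-F)$, where $F$ is the distribution function. So the lower bound $J_2(b)$ also holds for isotropic distributions that are bi-log-concave in the sense of Dümbgen, Kolesnyk, and Wilke [3].

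The case $b=0$ of Theorem 2.3 is the log-concave form of Grünbaum's inequality; see Lovász and Vempala [9, Lemma 5.4]. The exact upper bound on $\mathsf P(|X|\ge b)$ goes back to Barthe and Koldobsky [1] for symmetric $X$. For general $X\in\mathcal L$ it was obtained by Grechuk and Zabarankin [7], whose proof relies on [12].

It is noted in [7, Proposition 2.2] that, for $b>0$, a reduction of $S(b)$ to optimization in one variable had been given earlier by Grechuk et al. (Proposition 11 and Example 8 of reference 13 in [7]). I have not seen that argument, and so the comparison below is with the proof of the full theorem in [12]. For an approach to Chebyshev-type inequalities through the convex order, see Grechuk, Molyboha, and Zabarankin [6].

### 6.2. The finite-dimensional reduction and the quantile method

The proof in [12] first reduces the problem to two-piece exponential densities. That step uses the localization theorem of Fradelizi and Guédon [4], the Krein–Milman theorem, and approximation by compactly supported measures. The indicator of $[b,\infty)$ is then smoothed, and a multiplier rule leaves two one-parameter families. These are compared with each other on several ranges of $b$, and the shape of $p_{1,b}$ is found from sign computations for exponential polynomials.

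Here Lemma 1.1 takes the place of all these steps. For the upper bound, the kernel $K$ is built from the best truncated exponential distribution and tested on an arbitrary $X$. For the lower bound, it is built from $X$ and tested on one explicitly chosen asymmetric Laplace distribution. Each bound thus involves only one family, and the families never have to be compared. The general reduction theorems of [12] cover other test functions as well; they are neither used nor reproved here.

Several ingredients are known.

- The parametrization by $r$ is that of [12]. The minimization of $G$ and the final estimate for $b\to\infty$ are condensed forms of elementary calculations in [12, Section 7].
- Bounding quantiles by the Cauchy–Schwarz inequality in $L^2(0,1)$ goes back to Moriguti [11]. Inequality (4.3) is of the kind that the projection method gives for other classes of distributions; see Rychlik [13, 14].
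- Concavity of the profile can be found in Bobkov [2].
- The sign-change arguments in (4.2) and Lemma 1.2 are classical; see Karlin and Novikoff [8]. The monotonicity of $\gamma$ is also an instance of van Zwet's comparison of skewness [15].
- The truncation in Step 1 of the proof of Proposition 2.1 is the device used for two-sided tails in [7, Proposition 4.2].
- Asymmetric Laplace distributions serve as comparison distributions for other functionals in [5, 10].

What this paper adds is the use of the single kernel $K$ for both bounds: with the convexity of $\ell^2/\varphi$ for the upper one, and with the choice of $\alpha$ and $\beta$ at the two sign changes of $K$ for the lower one.
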